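\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\newcommand{\per}{\mathrm{per}}
\newcommand{\defect}{\mathrm{def}}
\newcommand{\vc}{{v_{\rm c}}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HS}{{\mathfrak S_{2}}}
\newcommand{\kerker}{\mathcal K}
\newcommand{\ball}{\mathcal B}

\begin{document}

\title{A short proof of screening in the reduced Hartree-Fock model at
  finite temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Levitt's theorem that, in the reduced
  Hartree-Fock model at finite temperature, a small defect in a
  crystal is totally screened and the Kerker-preconditioned iteration
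  converges. The invertibility of the dielectric operator is reduced
  to an inequality between two continuous functions on the unit
  square. No contour integral, perturbation series or Bloch transform
  is needed, and the background need not be periodic. The same
  estimates also give existence, uniqueness and decay of the screened
  potential for defects of any size.
\end{abstract}
\maketitle

\section{Introduction}
When a foreign charge is inserted in a material, the electrons
rearrange and weaken the field it creates. In an insulator at zero
temperature they compensate only part of the charge, and a Coulomb tail
survives \cite{CL}. At finite temperature some electrons are always
mobile, and the tail disappears: the screening is total. Levitt
\cite{Levitt} proved this for small defects in the reduced Hartree-Fock
(rHF) model, together with the convergence of the self-consistent
iteration preconditioned by Kerker's method \cite{Kerker}. Our aim is
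to give a simpler proof of his result.

The host material is described by a real potential $W$ on $\R^{3}$, a
Fermi level $\varepsilon_{F} \in \R$ and a temperature $T>0$. In
\cite{Levitt}, $W=W_{\per}$ is periodic and square-integrable on a unit
cell. We only assume that
\begin{align}
  \label{eq:W}
  \sup_{x\in\R^{3}} \int_{|y-x|\le 1} |W(y)|^{2}\,dy < \infty .
\end{align}
A real potential $V\in L^{2}$ changes the electronic density by
\begin{align*}
  G(V) = \big(f(H_{V}) - f(H_{0})\big)(x,x), \qquad
  H_{V} = -\Delta + W + V, \qquad
  f(\lambda) = \frac{1}{1+e^{(\lambda-\varepsilon_{F})/k_{B}T}} .
\end{align*}
The total potential induced by a defect potential $V_{\defect}$ solves
the rHF equation
\begin{align}
  \label{eq:rHF}
  V = V_{\defect} + \vc G(V),
\end{align}
where the Coulomb operator $\vc$ is the Fourier multiplier $|q|^{-2}$.
This is the finite-temperature counterpart of the model of Canc\`es,
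Deleurence and Lewin \cite{CDL}. Kerker's iteration for \eqref{eq:rHF},
with damping parameter $\alpha$, is
\begin{align}
  \label{eq:kerker}
  V_{n+1} = V_{n} + \alpha\kerker\big(V_{\defect} + \vc G(V_{n}) - V_{n}\big),
  \qquad \kerker = \frac{-\Delta}{1-\Delta}.
\end{align}
Defect potentials are taken in the space $\vc H^{-2}$ of potentials
created by $H^{-2}$ charges (see Section~\ref{sec:notations}). It
contains $Q/|x|$, which is not in $L^{2}$, so that the conclusion
$V\in L^{2}$ below expresses total screening.

For periodic $W$, the following is the main result of \cite{Levitt}
(Theorem 1.2 there).
\begin{theorem}
  \label{thm:main}
  Let $W$ satisfy \eqref{eq:W} and let $\varepsilon_{F}\in\R$. One can
  find $\alpha_{0}>0$, a neighborhood $\mathcal V_{\defect}$ of $0$ in
  $\vc H^{-2}$ and a neighborhood $\mathcal V$ of $0$ in $L^{2}$ with
  the following properties.
  \begin{enumerate}
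  \item For each $V_{\defect}\in\mathcal V_{\defect}$, equation
    \eqref{eq:rHF} has exactly one solution $V(V_{\defect})$ in
    $\mathcal V$.
  \item For each such $V_{\defect}$, each $\alpha\in(0,\alpha_{0}]$ and
    each $V_{0}\in\mathcal V$, the sequence \eqref{eq:kerker} tends to
    $V(V_{\defect})$ in $L^{2}$.
  \item The derivative $\chi_{0}=G'(0)$ exists and is bounded on
    $L^{2}$, the operator $\varepsilon = 1-\vc\chi_{0}$ has a bounded
    inverse $\varepsilon^{-1}:\vc H^{-2}\to L^{2}$, and
    \begin{align*}
      \|V(V_{\defect}) - \varepsilon^{-1}V_{\defect}\|_{L^{2}}
      = O\big(\|V_{\defect}\|_{\vc H^{-2}}^{2}\big).
    \end{align*}
  \end{enumerate}
\end{theorem}

As was recognized in \cite{Levitt}, the central point is that
$-\Delta-\chi_{0}$ is bounded below by a positive constant. The proof
given there expands $G$ by means of a contour integral, decomposes
$\chi_{0}$ in Bloch fibers and derives a sum-over-states formula for
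them. The fiber at zero is treated through a separate study of the
periodic problem, and nearby fibers by continuity. Convergence of the
iteration then comes from a spectral radius estimate and an abstract
change of norm. We know of no other proof of the theorem. The recent
work \cite{CLT} on force constants relies on this one. Related
perturbative analyses are carried out in \cite{CS}, to derive the
linearized Poisson-Boltzmann equation, and in \cite{CZ}, for weak random
perturbations of the homogeneous gas, where $\chi_{0}$ is explicit.

We regard $f(H_{V})$ instead as a function $g(R_{V})$ of a single
resolvent $R_{V}=(H_{V}+E)^{-1}$, with $E$ real and large. The divided
difference $\varphi(s,t)=(g(s)-g(t))/(s-t)$ then gives an exact formula
\begin{align*}
  G(U)-G(V) = -A_{U,V}(U-V),
\end{align*}
where the bounded operator $A_{U,V}$ depends on $\varphi$ in a linear
and order-preserving way. Since $\varphi$ is positive wherever $st>0$,
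for each $\eta>0$ there is a $C$ such that
\begin{align}
  \label{eq:scalar}
  st \le \eta + C\varphi(s,t) \qquad \text{on } [0,1]^{2}.
\end{align}
The function $st$ corresponds to the quadratic form
$w\mapsto\|R_{U}wR_{V}\|_{\HS}^{2}$, which is comparable to the same
expression for the free Laplacian. The bound $-\Delta+A_{U,V}\ge c>0$
follows at once, and it makes \eqref{eq:kerker} a contraction in an
explicit norm.

The tools are classical. The divided difference formula goes back to
Daletskii and Krein, and its Hilbert-Schmidt version to Birman and
Solomyak (see \cite{BS}). Hilbert-Schmidt bounds on the product of a
potential and a resolvent are used in the same way in \cite{CL,Levitt}.
The sign of $A_{U,V}$ reflects the well-known concavity of the free
energy in the potential \cite{Nier,Levitt}. That damping turns a
strongly monotone Lipschitz equation into a contraction is an
observation of Zarantonello \cite{Zar}. What we add is the comparison
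\eqref{eq:scalar}, and the norm of Lemma~\ref{lem:kerker}.

Our estimates hold on every ball of $L^{2}$. With a little more work,
which is not needed for Theorem~\ref{thm:main}, they give
\begin{theorem}
  \label{thm:large}
  Under the same assumptions, \eqref{eq:rHF} has exactly one solution
  $V\in L^{2}$ for every $V_{\defect}\in\vc H^{-2}$. If
  $V_{\defect}\in\vc H^{-2}_{N}$ for some $N\ge0$, then
  $V\in L^{2}_{N}$.
\end{theorem}
The index $N$ stands for the weight $(1+|x|^{2})^{N/2}$. In particular,
the screened potential of a point charge of any magnitude lies in every
$L^{2}_{N}$. This contains the decay result \cite[Theorem 1.3]{Levitt},
and answers the question of existence for large defects raised in the
introduction of \cite{Levitt}.

\begin{remark}[Role of the temperature]
  We only use that $f$ is smooth, that $f'<0$ everywhere, and that $f$
  and its derivatives decay faster than any power at $+\infty$.
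  Gaussian smearing is therefore covered. For an insulator at zero
  temperature, $\varphi(s,t)$ vanishes when $s$ and $t$ correspond to
  energies on the same side of the gap, and \eqref{eq:scalar} fails.
\end{remark}

Section~\ref{sec:notations} fixes the notations.
Section~\ref{sec:estimates} contains two abstract lemmas and the
resolvent bounds. In Section~\ref{sec:defect} we construct $A_{U,V}$
and prove the two theorems.

\section{Notations}
\label{sec:notations}
All function spaces are over $\R^{3}$. The potentials $U,V,V_{\defect}$
and the charges $\rho$ are real, while linear operators act on complex
functions. We write $\|\cdot\|$ for the $L^{2}$ norm and for the
operator norm on $L^{2}$. Inner products are antilinear on the left,
and the Fourier transform is unitary. The Hilbert-Schmidt operators on
$L^{2}$ form the Hilbert space $\HS$, with
$\langle X,Z\rangle_{\HS}=\Tr(X^{*}Z)$. With
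$\langle x\rangle=(1+|x|^{2})^{1/2}$, we set
$L^{2}_{N}=\langle x\rangle^{-N}L^{2}$ and
$H^{-2}_{N}=\langle x\rangle^{-N}H^{-2}$.

Let $P=(1-\Delta)^{-1}$. The space $\vc H^{-2}$ is defined on the
Fourier side, as the set of functions $|q|^{-2}\widehat\rho(q)$ with
$\rho\in H^{-2}$, normed by
\begin{align*}
  \|\vc\rho\|_{\vc H^{-2}} = \|\rho\|_{H^{-2}} = \|P\rho\|.
\end{align*}
It contains $L^{2}$, because $V=\vc(-\Delta V)$. We always write
$V_{\defect}=\vc\rho$. Since $\kerker\vc=P$, equation \eqref{eq:rHF}
and the iteration \eqref{eq:kerker} read $\Phi(V)=\rho$ and
$V_{n+1}=M(V_{n})$, with
\begin{align}
  \label{eq:PhiM}
  \Phi(V) = -\Delta V-G(V), \qquad M(V) = V-\alpha P\big(\Phi(V)-\rho\big).
\end{align}

\section{General results and estimates}
\label{sec:estimates}
\subsection{General results}
Let $R_{1},R_{2}$ be self-adjoint operators on $L^{2}$ with spectrum in
$[0,1]$. The maps $X\mapsto R_{1}X$ and $X\mapsto XR_{2}$ are commuting
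self-adjoint operators on $\HS$, also with spectrum in $[0,1]$. The
spectral theorem for this pair associates to each continuous function
$\psi(s,t)$ on $[0,1]^{2}$ an operator $[\psi]$ on $\HS$. The map
$\psi\mapsto[\psi]$ is linear and multiplicative, $[\psi]$ has norm at
most $\sup|\psi|$, it is non-negative when $\psi$ is, and
\begin{align*}
  [a(s)b(t)]X = a(R_{1})\,X\,b(R_{2}).
\end{align*}

\begin{lemma}
  \label{lem:divided}
  Let $g\in C^{1}([0,1])$, and let
  \begin{align}
    \label{eq:phi}
    \varphi(s,t)=\int_{0}^{1} g'\big(\theta s+(1-\theta)t\big)\,d\theta .
  \end{align}
  If $R_{1}-R_{2}\in\HS$, then $g(R_{1})-g(R_{2})=[\varphi](R_{1}-R_{2})$.
\end{lemma}
\begin{proof}
  For $g(s)=s^{n}$ this is the identity
  $R_{1}^{n}-R_{2}^{n}=\sum_{j=0}^{n-1}R_{1}^{j}(R_{1}-R_{2})R_{2}^{n-1-j}$.
  Both sides depend continuously on $g\in C^{1}([0,1])$ in operator
  norm, and polynomials are dense in $C^{1}([0,1])$.
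\end{proof}

The second lemma is the linear version of Theorem~\ref{thm:main}. Its
norm does not depend on the operator $A$, which will let us apply it
directly to the nonlinear problem.
\begin{lemma}
  \label{lem:kerker}
  Let $0<c\le1\le b$. There are $\alpha_{0},\kappa\in(0,1)$ and an
  equivalent norm $\|\cdot\|_{*}\ge\|\cdot\|$ on $L^{2}$, depending
  only on $b$ and $c$, such that the following holds. If $A$ is
  self-adjoint, $\|A\|\le b$ and $L=-\Delta+A\ge c$, then
  \begin{align*}
    \|(1-\alpha PL)w\|_{*}\le(1-\kappa\alpha)\|w\|_{*}
    \qquad\text{for all } w\in L^{2},\ 0<\alpha\le\alpha_{0}.
  \end{align*}
  In particular, $L$ is an isomorphism from $L^{2}$ to $H^{-2}$.
\end{lemma}
\begin{proof}
  Set $\delta=c/b^{2}\le c\le 1$, $\kappa=\delta^{2}/8$ and
  \begin{align*}
    \langle w,w'\rangle_{*}
    =\Big\langle \frac{1-\Delta}{1-\delta\Delta}\,w,\,w'\Big\rangle,
    \qquad\text{so that}\qquad
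    \|w\|^{2}\le\|w\|_{*}^{2}\le\delta^{-1}\|w\|^{2}.
  \end{align*}
  Write $w=u-\delta\Delta u$ with $u\in H^{2}$. Then
  \begin{align*}
    \langle w,PLw\rangle_{*} = \langle Lu,w\rangle
    = \langle Lu,u\rangle+\delta\|\Delta u\|^{2}-\delta\langle Au,\Delta u\rangle .
  \end{align*}
  The last term has modulus at most
  $\frac\delta2(b^{2}\|u\|^{2}+\|\Delta u\|^{2})$, and so
  \begin{align*}
    \Re\langle w,PLw\rangle_{*}
    \ge \frac c2\|u\|^{2}+\frac\delta2\|\Delta u\|^{2}
    \ge \frac\delta4\|w\|^{2} \ge 2\kappa\|w\|_{*}^{2}.
  \end{align*}
  Since $PL=\kerker+PA$, we also have $\|PLw\|_{*}\le\Lambda\|w\|_{*}$
  with $\Lambda=(1+b)/\sqrt\delta$. For
  $0<\alpha\le\alpha_{0}=2\kappa/\Lambda^{2}$, it follows that
  \begin{align*}
    \|(1-\alpha PL)w\|_{*}^{2}
    \le(1-4\kappa\alpha+\Lambda^{2}\alpha^{2})\|w\|_{*}^{2}
    \le(1-\kappa\alpha)^{2}\|w\|_{*}^{2}.
  \end{align*}
  Hence $PL$ is invertible on $L^{2}$, which is the last assertion.
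\end{proof}

\subsection{Resolvent estimates}
We fix $r>0$ and let $\ball_{r}$ be the set of real $V$ with
$\|V\|\le r$. Constants may depend on $r$, $W$ and $f$.

For $E>0$, the operator $Y_{E}=(E-\Delta)^{-1}$ is the convolution with
$e^{-\sqrt E|x|}/(4\pi|x|)$. Integrating the square of the kernel of
$wY_{E}$ gives
\begin{align}
  \label{eq:KSS}
  \|wY_{E}\|_{\HS}^{2}=\frac{\|w\|^{2}}{8\pi\sqrt E}
  \qquad\text{for } w\in L^{2}.
\end{align}
A potential satisfying \eqref{eq:W} is $\Delta$-bounded with relative
bound zero \cite[Theorem XIII.96]{RS}, so $\|WY_{E}\|\to0$ as
$E\to\infty$. We can therefore fix $E\ge2$ such that
$\|(W+V)Y_{E'}\|\le1/2$ for all $E'\ge E$ and $V\in\ball_{r}$. Then
$H_{V}+E'=(1+(W+V)Y_{E'})(E'-\Delta)$ is an isomorphism from $H^{2}$ to
$L^{2}$, so $H_{V}$ is self-adjoint on $H^{2}$, with spectrum in
$(-E,\infty)$. With $Y=Y_{E}$ and $S_{V}=1+(W+V)Y$, we have
\begin{align}
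  \label{eq:RV}
  R_{V}:=(H_{V}+E)^{-1}=YS_{V}^{-1},\qquad
  \|S_{V}\|\le2,\qquad \|S_{V}^{-1}\|\le2 .
\end{align}
In particular $R_{V}$ is injective and $0\le R_{V}\le 2/E\le1$. We write
$R_{V}w$ for the adjoint of $\overline wR_{V}$. By \eqref{eq:KSS},
\eqref{eq:RV} and the resolvent identity, for $U,V\in\ball_{r}$,
\begin{align}
  \label{eq:res}
  \|wR_{V}\|_{\HS}\le\|w\|,\qquad \|R_{V}w\|_{\HS}\le\|w\|,\qquad
  R_{U}-R_{V}=-R_{U}(U-V)R_{V}.
\end{align}
The factorization \eqref{eq:RV} gives a lower bound as well.

\begin{lemma}
  \label{lem:lower}
  There is $c_{0}\in(0,1]$ such that, for all $U,V\in\ball_{r}$ and
  $w\in H^{1}$,
  \begin{align*}
    \|\nabla w\|^{2}+\|R_{U}wR_{V}\|_{\HS}^{2}\ge c_{0}\|w\|^{2}.
  \end{align*}
\end{lemma}
\begin{proof}
  We have $YwY=S_{U}^{*}(R_{U}wR_{V})S_{V}$. In Fourier variables this
  operator has kernel $(2\pi)^{-3/2}y(p)\widehat w(p-p')y(p')$, where
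  $y(p)=(E+|p|^{2})^{-1}$. Hence
  \begin{align*}
    16\,\|R_{U}wR_{V}\|_{\HS}^{2}\ge\|YwY\|_{\HS}^{2}
    =\int\mu(q)|\widehat w(q)|^{2}dq,\qquad
    \mu(q)=\int y(p+q)^{2}y(p)^{2}\frac{dp}{(2\pi)^{3}}.
  \end{align*}
  The function $\mu$ is continuous and positive, so
  $|q|^{2}+\mu(q)/16$ has a positive infimum.
\end{proof}

\subsection{Density of an operator}
An operator $D$ is locally trace class if $1_{\Omega}D1_{\Omega}$ is
trace class for every bounded measurable set $\Omega$. Its density
$D(x,x)\in L^{1}_{\rm loc}$ is then characterized by
\begin{align*}
  \int_{\Omega}D(x,x)\,dx=\Tr(1_{\Omega}D1_{\Omega}).
\end{align*}
From now on we take
\begin{align*}
  g(s)=f(1/s-E)\ \text{ for } s>0,\qquad g(s)=0\ \text{ for } s\le0,
\end{align*}
so that $f(H_{V})=g(R_{V})$. As $f$ and its derivatives decay rapidly
at $+\infty$, the function $g$ is $C^{\infty}$ on $\R$, and $g(s)/s^{2}$
is bounded. Thus $f(H_{V})=R_{V}BR_{V}$ with $B$ bounded. By
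\eqref{eq:res} this operator is locally trace class, and $G(V)$ is a
well-defined real function in $L^{1}_{\rm loc}$.

Since $f'<0$, we have $g'>0$ on $(0,\infty)$. The function $\varphi$
defined by \eqref{eq:phi} is therefore $C^{\infty}$ on $\R^{2}$,
non-negative, and positive for $s,t>0$. For $0<\eta\le1$ it has a
positive minimum on the compact set $\{(s,t)\in[0,1]^{2},\ st\ge\eta\}$,
which proves \eqref{eq:scalar}.

\section{The defect problem}
\label{sec:defect}
Let $U,V\in\ball_{r}$, and let $[\,\cdot\,]$ refer to the pair
$(R_{1},R_{2})=(R_{U},R_{V})$. For $\psi$ continuous on $[0,1]^{2}$, the
formula
\begin{align}
  \label{eq:defA}
  \langle w',A^{\psi}w\rangle
  =\big\langle R_{U}w',\,[\psi](wR_{V})\big\rangle_{\HS},
  \qquad w,w'\in L^{2},
\end{align}
defines, by \eqref{eq:res}, an operator on $L^{2}$ with
$\|A^{\psi}\|\le\sup|\psi|$. We set
\begin{align*}
  A_{U,V}=A^{\varphi},\qquad L_{U,V}=-\Delta+A_{U,V}.
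\end{align*}

\begin{lemma}
  \label{lem:response}
  There are constants $0<c\le1\le b$ and $C$ such that, for all
  $U,U',V\in\ball_{r}$,
  \begin{gather}
    G(U)-G(V)=-A_{U,V}(U-V), \label{eq:secant}\\
    0\le A_{U,V}\le b,\qquad L_{U,V}\ge c, \label{eq:coercive}\\
    \|A_{U,V}-A_{U',V}\|\le C\|U-U'\|. \label{eq:lipschitz}
  \end{gather}
  In particular $G(V)\in L^{2}$, and $\Phi(U)-\Phi(V)=L_{U,V}(U-V)$.
\end{lemma}
\begin{proof}
  \textbf{Step 1: the identity \eqref{eq:secant}.} By
  Lemma~\ref{lem:divided} and \eqref{eq:res}, and since $[\varphi]$
  commutes with $[s]$,
  \begin{align*}
    D:=f(H_{U})-f(H_{V})=-R_{U}\,[\varphi]\big((U-V)R_{V}\big).
  \end{align*}
  For $\Omega$ bounded, $1_{\Omega}D$ is thus a product of two
  Hilbert-Schmidt operators, and
  \begin{align*}
    \int_{\Omega}\big(G(U)-G(V)\big)=\Tr(1_{\Omega}D1_{\Omega})
    =\Tr(1_{\Omega}D)=-\langle 1_{\Omega},A_{U,V}(U-V)\rangle .
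  \end{align*}

  \textbf{Step 2: $A^{\psi}\ge0$ when $\psi\ge0$.} Let $X=R_{U}w$ and
  $Z=wR_{V}$, so that $[t]X=[s]Z=R_{U}wR_{V}$. For $\nu>0$,
  \begin{align*}
    \Big\langle X,\Big[\frac{t\psi}{t+\nu}\Big]Z\Big\rangle_{\HS}
    =\Big\langle Z,\Big[\frac{s\psi}{t+\nu}\Big]Z\Big\rangle_{\HS}\ge0 .
  \end{align*}
  As $R_{V}$ is injective, $[t/(t+\nu)]Z=ZR_{V}(R_{V}+\nu)^{-1}$ tends
  to $Z$ in $\HS$ when $\nu\to0$. Hence
  $\langle w,A^{\psi}w\rangle\ge0$ for every complex $w\in L^{2}$. In
  particular $A_{U,V}$ is self-adjoint, and $0\le A_{U,V}\le b$ with
  $b=1+\max_{[0,1]^{2}}\varphi$.

  \textbf{Step 3: the lower bound on $L_{U,V}$.} Take $\eta=c_{0}/2$
  and a corresponding $C\ge1$ in \eqref{eq:scalar}. By Step 2 applied to
  $\psi=\eta+C\varphi-st$, and since $\|A^{1}\|\le1$,
  \begin{align*}
    \|R_{U}wR_{V}\|_{\HS}^{2}=\langle[t]X,[s]Z\rangle_{\HS}
    =\langle w,A^{st}w\rangle
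    \le\frac{c_{0}}2\|w\|^{2}+C\langle w,A_{U,V}w\rangle .
  \end{align*}
  Adding $\|\nabla w\|^{2}$ and using Lemma~\ref{lem:lower}, we obtain
  $L_{U,V}\ge c_{0}/(2C)$.

  \textbf{Step 4: the dependence on $U$.} Multiply $\varphi$ by a smooth
  cutoff in $s$, equal to $1$ on $[0,1]$ and supported in $(-\pi,\pi)$,
  and expand in Fourier series. This gives
  $\varphi(s,t)=\sum_{m\in\Z}e^{ims}\varphi_{m}(t)$ on $[0,1]^{2}$,
  where $\sup_{[0,1]}|\varphi_{m}|$ decays faster than any power of
  $|m|$. Therefore
  \begin{align}
    \label{eq:series}
    \langle w',A_{U,V}w\rangle=\sum_{m\in\Z}
    \Tr\Big((\overline{w'}R_{U})\,e^{imR_{U}}\,(wR_{V})\,\varphi_{m}(R_{V})\Big).
  \end{align}
  By \eqref{eq:res} and Duhamel's formula,
  \begin{align*}
    \|\overline{w'}(R_{U}-R_{U'})\|_{\HS}&\le\|w'\|\,\|U-U'\|,\\
    \|e^{imR_{U}}-e^{imR_{U'}}\|&\le|m|\,\|R_{U}-R_{U'}\|\le|m|\,\|U-U'\|.
  \end{align*}
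  This proves \eqref{eq:lipschitz} with
  $C=\sum_{m}(1+|m|)\sup_{[0,1]}|\varphi_{m}|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Take $r=1$, and let $\alpha_{0}$, $\kappa$ and $\|\cdot\|_{*}$ be
  given by Lemma~\ref{lem:kerker} for the constants of
  \eqref{eq:coercive}. Set
  \begin{align*}
    \mathcal V=\{V,\ \|V\|_{*}\le1\}\subset\ball_{1},\qquad
    \mathcal V_{\defect}=\{\vc\rho,\ \|P\rho\|_{*}\le\kappa\}.
  \end{align*}
  Let $\vc\rho\in\mathcal V_{\defect}$ and $0<\alpha\le\alpha_{0}$. The
  map $M$ of \eqref{eq:PhiM} satisfies $M(0)=\alpha P\rho$ and
  $M(U)-M(V)=(1-\alpha PL_{U,V})(U-V)$. Hence, for $U,V\in\mathcal V$,
  \begin{align}
    \|M(U)-M(V)\|_{*}&\le(1-\kappa\alpha)\|U-V\|_{*},\label{eq:contraction}\\
    \|M(V)\|_{*}&\le(1-\kappa\alpha)\|V\|_{*}+\alpha\|P\rho\|_{*}\le1 .
    \label{eq:stable}
  \end{align}
  So $M$ is a contraction of the closed set $\mathcal V$. Its fixed
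  points are the solutions of \eqref{eq:rHF} in $\mathcal V$, whatever
  the value of $\alpha$, and the first two assertions follow from the
  Banach fixed point theorem.

  By \eqref{eq:secant} and \eqref{eq:lipschitz},
  $\|G(V)+A_{0,0}V\|\le C\|V\|^{2}$ on $\ball_{1}$. Thus
  $\chi_{0}=G'(0)=-A_{0,0}$, a bounded operator. By
  Lemma~\ref{lem:kerker}, $\varepsilon=1-\vc\chi_{0}=\vc L_{0,0}$ is an
  isomorphism from $L^{2}$ to $\vc H^{-2}$. Finally, the first
  inequality in \eqref{eq:stable} shows that the fixed point $V$
  satisfies $\|V\|_{*}\le\|P\rho\|_{*}/\kappa$. Since
  $L_{0,0}V=\rho+G(V)-\chi_{0}V$, we conclude that
  \[
    \|V-\varepsilon^{-1}V_{\defect}\|
    =\big\|L_{0,0}^{-1}\big(G(V)-\chi_{0}V\big)\big\|
    =O(\|V\|^{2})=O\big(\|V_{\defect}\|_{\vc H^{-2}}^{2}\big). \qedhere
  \]
\end{proof}

It remains to treat defects of arbitrary size.

\begin{proof}[Proof of Theorem \ref{thm:large}]
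  \textbf{Step 1: uniqueness.} Two solutions $U,V$ lie in some
  $\ball_{r}$ and satisfy $L_{U,V}(U-V)=0$. By Lemma~\ref{lem:kerker},
  they are equal.

  \textbf{Step 2: an a priori bound.} Let $U=P\rho$. Then
  $h=\rho-\Phi(U)=U+G(U)$ is in $L^{2}$. We claim that the real
  solutions $w\in L^{2}$ of
  \begin{align}
    \label{eq:path}
    \Phi(U+w)=\Phi(U)+\tau h,\qquad 0\le\tau\le1,
  \end{align}
  are bounded uniformly in $\tau$. Such a $w$ is in $H^{2}$, since
  $\Delta w\in L^{2}$. The function
  $d(\theta)=\langle w,G(U)-G(U+\theta w)\rangle$ vanishes at $0$, and
  is non-decreasing by \eqref{eq:secant} and \eqref{eq:coercive}
  applied in a large enough ball. Testing \eqref{eq:path} against $w$
  gives
  \begin{align*}
    I:=|\langle w,h\rangle|\ge\|\nabla w\|^{2}+d(1)\ge\|\nabla w\|^{2}.
  \end{align*}
  Assume that $\|w\|\ge1$, set $\theta=1/\|w\|$, and apply
  Lemma~\ref{lem:response} with $r=\|U\|+1$. Its constant $c$ is then
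  independent of $w$ and $\tau$, and
  \begin{align*}
    I\ge\theta\|\nabla w\|^{2}+d(\theta)
    =\theta\langle w,L_{U+\theta w,U}\,w\rangle\ge c\|w\|.
  \end{align*}
  Choose $q_{0}>0$ such that $\|1_{|q|\le q_{0}}\widehat h\|\le c/2$,
  and let $K=\|h\|/q_{0}$. Splitting $h$ at the frequency $q_{0}$, we get
  \begin{align*}
    I\le\frac c2\|w\|+K\|\nabla w\|\le\frac I2+K\sqrt I .
  \end{align*}
  Hence $\|w\|\le I/c\le4K^{2}/c$, which proves the claim.

  \textbf{Step 3: existence.} Now fix $r$ such that $\|U+w\|\le r-1$
  for all solutions of \eqref{eq:path}, and take the corresponding
  $\kappa$, $\|\cdot\|_{*}$ and $\alpha=\alpha_{0}$. Suppose that
  \eqref{eq:path} has a solution for some $\tau$, and write
  $V_{\tau}=U+w$. Let $M$ be the map \eqref{eq:PhiM} with $\rho$
  replaced by $\Phi(U)+\tau'h$. It satisfies \eqref{eq:contraction} on
  the set $\{V,\ \|V-V_{\tau}\|_{*}\le1\}\subset\ball_{r}$. Since
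  $M(V_{\tau})-V_{\tau}=\alpha(\tau'-\tau)Ph$, it maps this set to
  itself as soon as $|\tau'-\tau|\,\|Ph\|_{*}\le\kappa$, and
  \eqref{eq:path} then has a solution for $\tau'$. Starting from $w=0$
  at $\tau=0$, we reach $\tau=1$ in finitely many steps.

  \textbf{Step 4: decay.} The solution satisfies $LV=\rho$ with
  $L=L_{V,0}$. In the spirit of Combes and Thomas \cite{CT}, we write
  $B(k)=e^{-ik\cdot x}Be^{ik\cdot x}$ for an operator $B$ and
  $k\in\R^{3}$.

  The operators $H_{V}(k)+E=H_{V}+E-2ik\cdot\nabla+|k|^{2}$ are
  isomorphisms from $H^{2}$ to $L^{2}$ depending polynomially on $k$,
  so their inverses $R_{V}(k):L^{2}\to H^{2}$ are smooth in $k$.
  Locally uniformly in $k$, the derivatives of $\overline{w'}R_{V}(k)$
  are therefore $O(\|w'\|)$ in $\HS$, by \eqref{eq:KSS}, and the
  derivatives of order $j$ of $e^{imR_{V}(k)}$ are $O((1+|m|)^{j})$ in
  norm, by Duhamel's formula. Replacing $w,w'$ by
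  $e^{ik\cdot x}w,e^{ik\cdot x}w'$ in \eqref{eq:series} gives
  \begin{align*}
    \langle w',A_{V,0}(k)w\rangle=\sum_{m\in\Z}
    \Tr\Big((\overline{w'}R_{V}(k))\,e^{imR_{V}(k)}\,(wR_{0})\,\varphi_{m}(R_{0})\Big),
  \end{align*}
  so that $A_{V,0}(k)$ is smooth in operator norm. Thus $L(k)$ is a
  smooth family of isomorphisms from $L^{2}$ to $H^{-2}$. If
  $B=L^{-1}\partial^{\beta}$ with $|\beta|\le2$, then
  $B(k)=L(k)^{-1}(\nabla+ik)^{\beta}$ is a smooth family of bounded
  operators on $L^{2}$.

  Let $j\ge0$ be an integer and $u\in L^{2}_{j}$. The map
  $k\mapsto e^{-ik\cdot x}Bu=B(k)e^{-ik\cdot x}u$ is $C^{j}$ with values
  in $L^{2}$, and its derivatives at $k=0$ are the functions
  $(-ix)^{\gamma}Bu$, $|\gamma|\le j$. By the Leibniz rule, $B$ is
  bounded on $L^{2}_{j}$. An operator bounded on $L^{2}$ and on
  $L^{2}_{j}$ is bounded on $L^{2}_{N}$ for $0\le N\le j$, by
  interpolation \cite{SW}. So $B$ is bounded on $L^{2}_{N}$ for all
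  $N\ge0$.

  Finally, let $\rho\in H^{-2}_{N}$, that is $\rho=a(1-\Delta)u$ with
  $a=\langle x\rangle^{-N}$ and $u\in L^{2}$. The identity
  $a\Delta u=\Delta(au)-2\nabla\cdot(u\nabla a)+u\Delta a$ shows that
  $\rho=\sum_{|\beta|\le2}\partial^{\beta}u_{\beta}$ with
  $u_{\beta}\in L^{2}_{N}$. Hence
  $V=\sum_{\beta}L^{-1}\partial^{\beta}u_{\beta}\in L^{2}_{N}$.
\end{proof}

\end{document}
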